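\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oq}{O_q}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\tG}{\widetilde G}
\newcommand{\sW}{\mathsf W}
\newcommand{\sG}{\mathsf G}
\newcommand{\stG}{\widetilde{\mathsf G}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sh}{\mathsf h}
\newcommand{\sX}{\mathsf X}
\newcommand{\bl}{\mathbf l}
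\newcommand{\gr}{\operatorname{gr}}
\newcommand{\init}{\operatorname{in}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Single-element centralisers and PBW bases\\ for the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We work with the $q$-Onsager algebra over any field, with $q$ not a root of
unity.  Each non-zero choice of four boundary parameters gives a commutative
subalgebra, generated by a $q$-Dolan--Grady hierarchy.  We prove that this
subalgebra is the centraliser of each of its non-scalar elements, the only
exceptions being the polynomials in one standard generator.  For these the
centraliser is non-commutative, and we compute its Hilbert series.  This
extends Zhu's centraliser theorem from four parameter values to all of them,
and to every single element.  We also show that the four alternating families
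give a PBW basis of the alternating central extension in every total order,
and that their aperiodic ordered monomials form a basis of the $q$-Onsager
algebra.  Finally, we decide exactly when a hierarchy can be the middle block
of a PBW basis.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The $q$-Onsager algebra $\Oq$ has two generators $W_0,W_1$, subject to a
deformation of the relations by which Dolan and Grady explained the commuting
charges of Ising-type models \cite{DG}.  It is a tridiagonal algebra
\cite{Ter01}, a symmetry algebra of open spin chains \cite{BK05b}, and a
coideal subalgebra of $U_q(\widehat{\mathfrak{sl}}_2)$ \cite{Kolb}.  It
contains two distinguished systems of elements.  The first consists of the
root vectors $B_{n\delta+\alpha_0}$, $B_{n\delta+\alpha_1}$, $B_{(n+1)\delta}$
of Baseilhac and Kolb \cite{BK20}.  The second consists of the alternating
generators
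\[
 W^-=\{W_{-n}\},\qquad W^+=\{W_{n+1}\},\qquad
 G=\{G_{n+1}\},\qquad \tG=\{\tG_{n+1}\}\qquad(n\geqslant0),
\]
which come from the alternating central extension $\Aq$
\cite{BK05a,BS,Ter21,Ter22}.

For $0\neq\kappa=(\varepsilon_-,\varepsilon_+,k,\tilde k)\in\F^4$, where $\F$
is the ground field, put
\begin{equation}
\label{eq:Hn}
 H_n=\varepsilon_-W_{-n}+\varepsilon_+W_{n+1}+kG_{n+1}+\tilde k\tG_{n+1}
 \qquad(n\geqslant0).
\end{equation}
Baseilhac and Koizumi showed that these elements commute and that they build
the transfer matrix of the open XXZ chain, with $\kappa$ recording a boundary
condition \cite{BK05a,BK05b}.  They form the \textbf{$q$-Dolan--Grady
hierarchy}.  We write $\cH_\kappa$ for the subalgebra that they generate.

Zhu \cite{Zhu} recently settled several conjectures of Terwilliger
\cite[Section~16]{Ter22}.  He proved that the root vectors give a PBW basis in
every order, and that three alternating families give one in each of twelve
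block orders.  He also proved that
\begin{equation}
\label{eq:Zhu}
 \Cent_{\Oq}(\F[W^-])=\F[W^-],\qquad \Cent_{\Oq}(\tG_1)=\F[\tG].
\end{equation}
Hence $\cH_\kappa$ is maximal commutative when $\kappa$ is one of the four
coordinate vectors.  These results do not cover other boundary conditions, nor
the centraliser of an element such as $W_{-1}$ or $\tG_2$.  In neighbouring
settings, maximality of Bethe subalgebras with regular parameter is known for
Yangians and twisted Yangians \cite{NO,IR}, and Rybnikov has characterised the
Gaudin and van Diejen algebras as centralisers of particular Hamiltonians
\cite{Ryb08,Ryb26}.

From now on $\F$ is arbitrary and $q\in\F^\times$ is not a root of unity.  Our
main result determines the centraliser of every element of every hierarchy.
Call $f\in\cH_\kappa$ \textbf{exceptional} if $\kappa\in\F(1,0,0,0)$ and
$f\in\F[W_0]$, or if $\kappa\in\F(0,1,0,0)$ and $f\in\F[W_1]$.

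\begin{theorem}
\label{thm:main}
Let $0\neq\kappa\in\F^4$.  Then $\cH_\kappa$ is a polynomial algebra in
$H_0,H_1,\ldots$, and
\[
 \Cent_{\Oq}(f)=\cH_\kappa
\]
for every $f\in\cH_\kappa$ that is neither scalar nor exceptional.
\end{theorem}

No genericity condition is placed on $\kappa$ or $f$.  For instance, $H_0$ is
an arbitrary non-zero linear combination of $W_0,W_1,W_0W_1,W_1W_0$.  Unless
it is a multiple of $W_0$ or $W_1$, the elements commuting with it are exactly
the polynomials in its hierarchy.

The proof takes place in $\gr\Oq$.  We map this algebra to quantum tori by
Feigin's homomorphism \cite{Ber,Rup} and compare leading monomials for several
lexicographic orders.  This determines the centraliser of the whole hierarchy.
To pass to a single element, we conjugate $f$ to a normal form in a
completion, in the manner of Schur's treatment of commuting differential
operators \cite{Schur}.  The normal form could be too degenerate to be of use.
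We exclude this by showing that a certain $2\times2$ matrix has irreducible
characteristic polynomial.

The exceptions are genuine.  By symmetry it is enough to describe them for
$W_0$.

\begin{theorem}
\label{thm:W0}
Every non-scalar $f\in\F[W_0]$ has the same centraliser as $W_0$.  The algebra
$\Cent_{\Oq}(W_0)$ is non-commutative, has centre $\F[W_0]$, and is free over
it.  Its Hilbert series for the word-length filtration is
\begin{equation}
\label{eq:hilbW0}
 \frac{1}{1-s}\prod_{n\geqslant1}\frac1{(1-s^{2n})^3}
 \sum_{n\geqslant1}(-1)^{n-1}\frac{s^{n(n-1)}(1-s^{2n})^2}{1-s^{2n+1}}
 =\frac{1+s^3+s^4+s^5+2s^6+\cdots}{1-s}.
\end{equation}
\end{theorem}

Here we decompose $\gr\Oq$ as a bimodule over the polynomials in $W_0$, using
an action of $U_q(\mathfrak{sl}_2)$.

We turn to PBW bases.  For $\Aq$, one block order of the four families was
treated by Terwilliger \cite[Theorem~6.1]{Ter21} and three more by Zhu
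\cite{ZhuA}.  We show that no condition on the order is needed.  There are two
alternating generators of each positive degree, namely $W_{-n},W_{n+1}$ in
degree $2n+1$ and $G_n,\tG_n$ in degree $2n$.  Call a monomial
\textbf{aperiodic} if it does not contain both generators of any one degree.
The term is borrowed from Lusztig's work on cyclic quivers \cite{Lus92}.

\begin{theorem}
\label{thm:anyorder}
Fix any total order on $W^-\cup W^+\cup G\cup\tG$.
\begin{enumerate}
\item[(i)] The ordered monomials in the alternating generators of $\Aq$ form
a basis of $\Aq$.
\item[(ii)] The aperiodic ordered monomials form a basis of $\Oq$, and of
every scalar central fibre of $\Aq$.
\end{enumerate}
\end{theorem}

The proof is a straightening argument in which every correction term increases
the sum of the squares of the degrees.  Our last result lets a hierarchy take
the place of the middle block in Zhu's bases.

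\begin{theorem}
\label{thm:middle}
Let $(k,\tilde k)\neq(0,0)$ and $H=\{H_n\}_{n\geqslant0}$.  Let $X^-$ be $W^-$
or $\{B_{n\delta+\alpha_0}\}_{n\geqslant0}$, and let $X^+$ be $W^+$ or
$\{B_{n\delta+\alpha_1}\}_{n\geqslant0}$.  A total order with $X^-<H<X^+$
gives a PBW basis of $\Oq$ if and only if $\tilde k\neq q^{2n}k$ for all
$n\geqslant1$.  A total order with $X^+<H<X^-$ does so if and only if
$k\neq q^{2n}\tilde k$ for all $n\geqslant1$.
\end{theorem}

Sections~\ref{sec:prelim} and~\ref{sec:shuffle} collect the known results that
we use.  Section~\ref{sec:tori} contains the leading-monomial arguments, and
Section~\ref{sec:graded} proves the graded form of Theorem~\ref{thm:main}.  In
Section~\ref{sec:W0} we study $W_0$, and in Section~\ref{sec:lift} we prove
Theorems~\ref{thm:main} and~\ref{thm:W0}.  Theorems~\ref{thm:anyorder}
and~\ref{thm:middle} are proved in Sections~\ref{sec:anyorder}
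and~\ref{sec:middle}.

\section{The \texorpdfstring{$q$}{q}-Onsager algebra and filtered lifting}
\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$, $t=q^2$, $[n]_q=(q^n-q^{-n})/(q-q^{-1})$,
$[X,Y]=XY-YX$ and $[X,Y]_q=qXY-q^{-1}YX$.  Put
\[
 \xi=-q^{-1}[2]_q^{-1},\qquad \omega=-(q-q^{-1})[2]_q^2 .
\]

\begin{definition}
The \textbf{$q$-Onsager algebra} $\Oq$ is generated by $W_0,W_1$, subject to
\begin{equation}
\label{eq:DG}
 W_0^3W_1-[3]_qW_0^2W_1W_0+[3]_qW_0W_1W_0^2-W_1W_0^3=(t-t^{-1})^2[W_1,W_0]
\end{equation}
and the relation obtained by exchanging $W_0$ and $W_1$.
\end{definition}

The alternating generators are normalised as in \cite{Ter22,Zhu}, with
$G_0=\tG_0=\omega$.  By \cite[Lemma~13.1 and Theorem~13.5]{Ter22}, we may
identify $\Aq$ with $\Oq\otimes\F[z_1,z_2,\ldots]$ so that, with $z_0=1$, its
alternating generators are
\begin{equation}
\label{eq:convolution}
 \sum_{i=0}^nW_{-(n-i)}z_i,\qquad \sum_{i=0}^nW_{n+1-i}z_i,\qquad
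 \sum_{i=0}^{n+1}G_{n+1-i}z_i,\qquad \sum_{i=0}^{n+1}\tG_{n+1-i}z_i .
\end{equation}
A \textbf{scalar central fibre} is obtained by giving the $z_i$ values in
$\F$.

If $(X_n)$ and $(Y_n)$ are two of the sequences $(W_{-n})$, $(W_{n+1})$,
$(G_{n+1})$, $(\tG_{n+1})$, the defining relations of $\Aq$ \cite{BS} give
$[X_m,X_n]=0$ and $[X_m,Y_n]+[Y_m,X_n]=0$.  Thus $\cH_\kappa$ is commutative.
The automorphism $\sigma$ exchanging $W_0$ and $W_1$ also exchanges $W_{-n}$
with $W_{n+1}$ and $G_n$ with $\tG_n$ \cite{Ter22}.

We filter $\Oq$ by the length of words in $W_0,W_1$.  The \textbf{initial
form} $\init(f)$ of a non-zero $f$ is its class in $\gr\Oq$ in degree
$\deg f$.  The following lemma is standard; compare
\cite[Section~2.3]{Zhu}.

\begin{lemma}
\label{lem:lifting}
Let $A$ be an algebra with an exhaustive filtration indexed by $\N$.
\begin{enumerate}
\item[(i)] A family whose initial forms are a basis of $\gr A$ is a basis of
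$A$.
\item[(ii)] Let $\cH\subseteq A$ be a commutative subalgebra and
$0\neq f\in\cH$.  If $\Cent_{\gr A}(\init(f))=\gr\cH$, then
$\Cent_A(f)=\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), independence follows by taking top components, and spanning by
induction on the degree.  In (ii), if $g\neq0$ commutes with $f$, then
$\init(g)$ commutes with $\init(f)$.  So $\init(g)=\init(h)$ for some
$h\in\cH$, and we apply induction to $g-h$.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-shuffle algebra}
\label{sec:shuffle}

Consider the vector space spanned by the words in two letters $x,y$.  The
\textbf{weight} $d(w)$ of a word is its number of $x$'s minus its number of
$y$'s.  For a letter $l$, let $D_l$ delete an initial $l$ and kill every word
that does not begin with $l$.  The $q$-shuffle product has the empty word as
its unit, is graded by length and weight, and is determined by
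\begin{equation}
\label{eq:Leibniz}
 D_l(fg)=D_l(f)\,g+t^{d(l)d(f)}f\,D_l(g)
\end{equation}
for words $f,g$.  Products always mean $q$-shuffle products; we say ``the
word'' when concatenation is intended.  Reversal of words is an
antiautomorphism, and the exchange $\sigma$ of $x$ and $y$ is an automorphism.

Let $U$ be the subalgebra generated by $x,y$, and let $U_d$ be its component
of weight $d$.  It is stable under $D_x$ and $D_y$.  Unless stated otherwise,
``homogeneous'' refers to length.  By \cite[Theorem~15]{Rosso} and
\cite[Theorem~4.4]{Ter17}, the algebra $U$ is presented by the two cubic
$q$-Serre relations, and $\gr\Oq=U$ with $\init(W_0)=x$ and $\init(W_1)=y$.
Counting the letters $x,y$ by $X,Y$, its Hilbert series is
\cite[Section~3]{Ter19}
\begin{equation}
\label{eq:hilbU}
 \prod_{n\geqslant1}\frac1{(1-X^nY^{n-1})(1-X^nY^n)(1-X^{n-1}Y^n)}.
\end{equation}

Let $\sW_{-n}$ and $\sW_{n+1}$ be the alternating words of length $2n+1$
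beginning with $x$ and $y$, respectively.  Let $\stG_n$ and $\sG_n$ be those
of length $2n$ beginning with $x$ and $y$, respectively, and put
$\sG_0=\stG_0=1$.  They lie in $U$ \cite{Ter19}.  We use the following results.

\begin{theorem}[{\cite[Theorem~6.4]{Zhu}}]
\label{thm:initial}
The initial forms of $W_{-n},W_{n+1},G_n,\tG_n$ are $\xi^n\sW_{-n}$,
$\xi^n\sW_{n+1}$, $\omega\xi^n\sG_n$, $\omega\xi^n\stG_n$, respectively.
\end{theorem}

Let $\sW^-(u),\sW^+(u),\sG(u),\stG(u)$ be the series in which the coefficient
of $u^n$, for $n\in\N$, is $\sW_{-n},\sW_{n+1},\sG_n,\stG_n$, respectively.

\begin{theorem}[{\cite[Propositions~5.7, 5.10, 5.11 and~8.1]{Ter19}}]
\label{thm:relations}
The words in each of the four families commute, and
\begin{equation}
\label{eq:qdet}
 \sG(u)\stG(tu)-tu\,\sW^-(u)\sW^+(tu)=1 .
\end{equation}
Each of the following series is symmetric in $u$ and $v$:
\begin{align}
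 &[X(u),Y(v)],\quad\text{where }X(u),Y(u)\in
   \{u\sW^-(u),\,u\sW^+(u),\,\sG(u),\,\stG(u)\};\label{eq:S1}\\
 &[\sW^-(u),\sG(v)]_q,\quad[\sG(u),\sW^+(v)]_q,\quad
  [\stG(u),\sW^-(v)]_q,\quad[\sW^+(u),\stG(v)]_q;\label{eq:S2}\\
 &v^{-1}[\sG(u),\stG(v)]+q[\sW^-(u),\sW^+(v)]_q;\label{eq:S3}\\
 &[\sG(u),\stG(v)]_q+qu[\sW^-(u),\sW^+(v)].\label{eq:S4}
\end{align}
\end{theorem}

Apply $\sigma$ to $\Oq$ if necessary.  By Theorem~\ref{thm:initial}, the
initial forms of the $H_n$ are then non-zero multiples of elements $\sh_n$ of
one of the two types
\begin{equation}
\label{eq:types}
 \sh_n=\stG_{n+1}+c\,\sG_{n+1}\quad(\nu=2),\qquad\quad
 \sh_n=\sW_{n+1}+c\,\sW_{-n}\quad(\nu=1).
\end{equation}
Here $c\in\F$ is independent of $n$, and $\sh_n$ has length $2n+\nu$.  The
first type occurs when $(k,\tilde k)\neq(0,0)$.  We write $\sH$ for the
commutative algebra generated by the $\sh_n$.  For $(\nu,c)=(2,0)$ it is
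\[
 \Lambda=\F[\stG_1,\stG_2,\ldots].
\]

\section{Quantum tori and leading monomials}
\label{sec:tori}

\subsection{Feigin's homomorphism}

Fix a word $\bl=l_1\cdots l_M$ and put $\epsilon_i=d(l_i)$.  Let
$\cR_\bl=\bigoplus_{e\in\Z^M}a^eU$, where $a^e=a_1^{e_1}\cdots a_M^{e_M}$, be
the iterated skew Laurent extension of $U$ with relations
\[
 a_ja_i=t^{\epsilon_i\epsilon_j}a_ia_j\quad(i<j),\qquad
 ga_i=t^{\epsilon_id}a_ig\quad(g\in U_d).
\]
The $a_i^{\pm1}$ generate a quantum torus $\cT_\bl$, and setting $x=y=0$ gives
a homomorphism $\cR_\bl\to\cT_\bl$.  Put
$\langle n\rangle=1+t+\cdots+t^{n-1}$ and
$\langle n\rangle!=\langle1\rangle\cdots\langle n\rangle$, and define
\begin{equation}
\label{eq:phi}
 \phi_\bl(g)=\sum_{e\in\N^M}
 \frac{a^e\,D_{l_M}^{e_M}\cdots D_{l_1}^{e_1}g}
      {\langle e_1\rangle!\cdots\langle e_M\rangle!}\qquad(g\in U).
\end{equation}
Let $\Phi_\bl(g)$ be the image of $\phi_\bl(g)$ in $\cT_\bl$.  This is
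Feigin's homomorphism; see \cite{Ber,Rup}.

\begin{lemma}
\label{lem:Feigin}
The maps $\phi_\bl$ and $\Phi_\bl$ are algebra homomorphisms, and $\phi_\bl$
is injective.  If $\bl$ is alternating, then $\Phi_\bl$ is injective on the
sum of the components of length less than $M$.  In particular, $U$ and $\Oq$
are domains.
\end{lemma}

\begin{proof}
Let $l$ be a letter, and let $K$ act on $U_d$ by $t^{d(l)d}$.  Then
$D_lK=tKD_l$, so \eqref{eq:Leibniz} and the $q$-binomial theorem give
\[
 \frac{D_l^n(fg)}{\langle n\rangle!}
 =\sum_{i+j=n}\frac{K^j(D_l^if)\,D_l^jg}{\langle i\rangle!\,\langle j\rangle!}.
\]
This says that $\phi_l$ is multiplicative.  It preserves weight if its
variable is given weight $d(l)$, so it may be iterated, and the iterate is
$\phi_\bl$.  The term with $e=0$ in \eqref{eq:phi} is $g$, whence injectivity.

Up to a non-zero factor, the coefficient of $a^e$ in $\Phi_\bl(g)$ is the
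coefficient in $g$ of the word $l_1^{e_1}\cdots l_M^{e_M}$.  For alternating
$\bl$, every word of length less than $M$ has this form.  Finally, $\cT_\bl$
is a domain.
\end{proof}

If $w$ is an alternating word, then $\Phi_\bl(w)$ is the sum of the monomials
$a_{i_1}\cdots a_{i_n}$ with $i_1<\cdots<i_n$ for which $l_{i_1}\cdots l_{i_n}$
is the word $w$.  The relations of $\cT_\bl$ show that, for $i<j$ and
$l_i\neq l_j$,
\begin{equation}
\label{eq:pair}
 a_ia_j\text{ commutes with }a^e
 \quad\Longleftrightarrow\quad
 \epsilon_ie_i+2\sum_{i<m<j}\epsilon_me_m+\epsilon_je_j=0 .
\end{equation}
For $j=i+1$, the condition is $e_i=e_{i+1}$.

\subsection{The centraliser of a whole hierarchy}

\begin{proposition}
\label{prop:whole}
The $\sh_n$ are algebraically independent, and $\Cent_U(\sH)=\sH$.
\end{proposition}

\begin{proof}
Take $\bl$ alternating and ending in $y$, of large length
$M\equiv\nu\pmod2$, and write $\Phi=\Phi_\bl$.  The first summand of $\sh_n$
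in \eqref{eq:types} is the prefix of $\bl$ of length $2n+\nu$.

Each listing of the variables $a_i$ defines a lexicographic order on
monomials.  Leading exponents add under multiplication, so commuting elements
have commuting leading monomials.  Every monomial of $\Phi(\sh_n)$ is a product
of $2n+\nu$ distinct variables.  Hence, if the product of the first $2n+\nu$
listed variables occurs in $\Phi(\sh_n)$, it is the leading monomial.  For the
natural listing we obtain $a_1\cdots a_{2n+\nu}$.  This proves algebraic
independence.

Assume first that $\nu=2$ or $c=0$.  Let $g\neq0$ be homogeneous and commute
with $\sH$, and take $M$ to exceed its length by at least $3$.  Let $e$ be the
leading exponent of $\Phi(g)$ for the natural listing.  Consider an index $i$
with $l_i=x$.  Then $a^e$ commutes with $a_1\cdots a_{i-1}$ and with
$a_1\cdots a_{i+1}$, since each is $1$ or a leading monomial found above.  By
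\eqref{eq:pair}, $e_i=e_{i+1}$.

If also $i+3\leqslant M$, use the listing
\[
 a_1,\ldots,a_{i-1},\ a_{i+3},\ a_i,\ a_{i+1},\ a_{i+2},\ a_{i+4},\ldots,
\]
and let $e'$ be the new leading exponent of $\Phi(g)$.  Three consecutive
terms of $1,\Phi(\sh_0),\Phi(\sh_1),\ldots$ now have leading monomials
\[
 a_1\cdots a_{i-1},\qquad a_1\cdots a_{i-1}a_ia_{i+3},\qquad a_1\cdots a_{i+3}.
\]
So $a^{e'}$ commutes with $a_{i+1}a_{i+2}$ and $a_ia_{i+3}$, and
\eqref{eq:pair} gives $e'_i=e'_{i+3}$.  The vectors $e,e'$ agree in their first
$i-1$ entries, and their maximality gives
\[
 e_i\geqslant e'_i=e'_{i+3}\geqslant e_{i+3}.
\]

When $(\nu,c)=(1,0)$, we also use the listing $a_2,a_3,a_1,a_4,\ldots$, with
leading exponent $e''$.  The leading monomials of $\Phi(\sh_0)$ and
$\Phi(\sh_1)$ are $a_3$ and $a_1a_2a_3$.  Thus $a^{e''}$ commutes with
$a_1a_2$, and $e_1\geqslant e''_1=e''_2\geqslant e_2$.

In each case $e$ is non-increasing, and $e_i=e_{i+1}$ whenever $l_i=x$.  So $e$
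is the leading exponent of the image of a monomial in the $\sh_n$.
Subtracting a multiple of that monomial from $g$ lowers $e$.  There are
finitely many exponents of a given length, so Lemma~\ref{lem:Feigin} gives
$g\in\sH$.

Finally, let $\nu=1$ and $c\neq0$, with $g$ as before.  The lowest-weight
component of $g$ commutes with every $\sW_{n+1}$.  By the case $c=0$ it is a
polynomial $Q(\sW_1,\sW_2,\ldots)$.  Subtracting $Q(\sh_0,\sh_1,\ldots)$ raises
the lowest weight and preserves the length.  After finitely many steps we
reach zero.
\end{proof}

\subsection{Single elements of \texorpdfstring{$\Lambda$}{Lambda}}

\begin{proposition}
\label{prop:Lambda}
Let $f\in\Lambda\setminus\F$, $0\neq g\in U$ and $\gamma\in\F^\times$.  If
$fg=\gamma gf$, then $\gamma=1$ and $g\in\Lambda$.
\end{proposition}

\begin{proof}
Let $\bl$ be the word $(xy)^N$, where $N$ exceeds the lengths of all words in
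$f$ and $g$, and write $\Phi=\Phi_\bl$.  The elements $p_i=a_{2i-1}a_{2i}$
commute, and
\[
 p_ia^e=t^{\mu_i}a^ep_i,\qquad\text{where }\mu_i=e_{2i}-e_{2i-1}.
\]
Grade $\cT_\bl$ by $\deg a_{2i-1}=i$ and $\deg a_{2i}=-i$.  Then $\Phi(\stG_n)$
is the $n$th elementary symmetric polynomial in the $p_i$, plus terms of
negative degree.  So the top component $\bar f$ of $\Phi(f)$ is a non-constant
symmetric polynomial in $p_1,\ldots,p_N$ of total degree less than $N$.

Split the top component of $\Phi(g)$ according to the vector $\mu$.  For each
$\mu$ that occurs,
\[
 \bar f(t^{\mu_1}p_1,\ldots,t^{\mu_N}p_N)=\gamma\bar f(p_1,\ldots,p_N).
\]
Some non-constant monomial of $\bar f$ omits a variable.  By symmetry, for any
$i\neq j$ the polynomial $\bar f$ contains monomials $p_i^mw$ and $p_j^mw$ with
$m\geqslant1$.  Comparing their coefficients gives $\mu_i=\mu_j$.  Each
monomial of $\Phi(g)$ involves fewer than $N$ variables, so some $\mu_j$ is
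zero.  Hence $\mu=0$ and $\gamma=1$, and the top component of $\Phi(g)$ is a
polynomial in the $p_i$, of degree $0$.

Now $g'=[g,\stG_n]$ commutes with $f$.  For large $N$, all terms of $\Phi(g')$
have negative degree, because the $p_i$ commute.  If $g'$ were non-zero, this
would contradict the previous paragraph applied to $g'$.  Thus
$g\in\Cent_U(\Lambda)=\Lambda$, by Proposition~\ref{prop:whole}.
\end{proof}

\section{Centralisers in the \texorpdfstring{$q$}{q}-shuffle algebra}
\label{sec:graded}

\subsection{A normal form}

If $\nu=2$, let $\bl$ be the word $xy$ and put $p=a_1a_2$.  If $\nu=1$, let
$\bl=y$ and put $p=a_1$.  Write $\cR=\cR_\bl$ and $\phi=\phi_\bl$.  By
\eqref{eq:phi},
\begin{equation}
\label{eq:phih}
 \phi(\sh_n)=
 \begin{cases}
  p\,\stG_n+a_1\sW_{n+1}+c\,a_2\sW_{-n}+\sh_n,&\nu=2,\\
  p\,\stG_n+\sh_n,&\nu=1.
 \end{cases}
\end{equation}
Give each $a_i$ length $1$, so that $\phi$ preserves length.  We also grade
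$\cR$ by \textbf{order}, giving the $a_i$ order $1$ and $U$ order $0$.  Let
$\widehat\cR$ be the algebra of formal series whose terms have orders bounded
above.  The \textbf{leading term} of a non-zero series is its component of
highest order.  Commuting series have commuting leading terms.

Conjugation by $p$ acts on each $a^eU_d$ as an integer power of $t$.  For
$w\in\widehat\cR$, let $w^{(j)}$ be the component with
$pw^{(j)}p^{-1}=t^jw^{(j)}$, taken in each order.  A series commuting with $p$
has the form $\sum_ip^ig_i$, where the $g_i\in U$ commute with $p$.

\begin{lemma}
\label{lem:normal}
\begin{enumerate}
\item[(i)] There is $S\in\widehat\cR$, with leading term $1$ and all terms of
length $0$, such that $S^{-1}\phi(\sh_0)S$ commutes with $p$.  The terms of $S$
lie in every subalgebra that contains $p^{\pm1}$ and $\phi(\sh_0)$ and is
spanned by its intersections with the spaces $a^eU_d$.
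\item[(ii)] Let $w\in\widehat\cR$ commute with $p$ and have leading term $p^m$,
where $m\neq0$.  Then every series commuting with $w$ commutes with $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $w$ has leading term $p$, and let $b$ be its component of
highest order that does not commute with $p$.  Put
$\theta=\sum_{j\neq0}(1-t^j)^{-1}b^{(j)}p^{-1}$.  This has negative order, and
$[p,\theta]=b^{(0)}-b$.  Passing to $(1+\theta)^{-1}w(1+\theta)$ replaces $b$
by $b^{(0)}$ and leaves higher orders unchanged.  Start from $w=\phi(\sh_0)$
and iterate.  The product $S$ of the factors $1+\theta$ converges.  Each
$\theta$ has length $0$ and lies in every subalgebra of the stated kind.

(ii) If $g$ commutes with $w$, then so does each $g^{(j)}$.  If
$g^{(j)}\neq0$, its leading term commutes with $p^m$.  Hence $t^{jm}=1$ and
$j=0$.
\end{proof}

Put $\psi(g)=S^{-1}\phi(g)S$.  This is an injective, length-preserving
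homomorphism $U\to\widehat\cR$.  By \eqref{eq:phih}, $\psi(\sh_n)$ has leading
term $p\,\stG_n$.  By Lemma~\ref{lem:normal}(ii), applied to $\psi(\sh_0)$, all
of $\psi(\sH)$ commutes with $p$.

\subsection{Excluding a degenerate normal form}

\begin{lemma}
\label{lem:nondeg}
Let $(\nu,c)\neq(2,0)$.  If $f\in\sH$ and $\psi(f)=p^m$ with $m\geqslant1$,
then $(\nu,c)=(1,0)$ and $f=y^m$.
\end{lemma}

\begin{proof}
Let $(\nu,c)=(1,0)$.  Then $\phi(y)=p+y$, so the terms of $S$ and $\psi(y)$ lie
in the span of the $p^iy^j$.  Since $\psi(y)$ commutes with $p$ and has length
$1$, it equals $p$.  Hence $f=y^m$.

Now let $c\neq0$; we seek a contradiction.  Let $r$ be an indeterminate.  We
construct a subalgebra $\cR'$ as in Lemma~\ref{lem:normal}(i), containing
$\phi(\sH)$, and a homomorphism
$\rho:\cR'\to\operatorname{Mat}_2(\F[r^{\pm1}])$ with $\rho(p)=\diag(r,tr)$.
In both constructions $x^2$ and $y^2$ act as zero, so the $q$-Serre relations
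hold.

For $\nu=1$, take $\cR'=\cR$, and let $\rho(x),\rho(y)$ be the matrix units
$E_{21},E_{12}$.  Then
\begin{equation}
\label{eq:matrix1}
 \rho\phi(\sh_0)=\begin{pmatrix}r&1\\c&tr\end{pmatrix}.
\end{equation}

For $\nu=2$, let $\cR$ act on the free $\F[r^{\pm1}]$-module with basis
$v_n,v'_n$ $(n\in\Z)$ by
\begin{gather*}
 a_1v_n=v_{n+1},\qquad a_1v'_n=v'_{n+1},\qquad
 a_2v_n=rt^{-n}v_{n-1},\qquad a_2v'_n=rt^{-n}v'_{n-1},\\
 xv_n=t^nv'_n,\qquad yv'_n=t^{-n}v_n,\qquad xv'_n=yv_n=0 .
\end{gather*}
Let $\cR'$ be the sum of the spaces $a_1^ia_2^jU_{j-i}$.  It preserves the span
of $v_0,v'_{-1}$, and this defines $\rho$.  In $U$ we have
$xy=\stG_1+t^{-1}\sG_1$ and $yx=\sG_1+t^{-1}\stG_1$.  Hence \eqref{eq:phih}
gives
\begin{equation}
\label{eq:matrix2}
 \rho\phi(\sh_0)=\begin{pmatrix}r+\alpha&t\\cr&tr+\alpha'\end{pmatrix},
 \qquad \alpha,\alpha'\in\F,\quad\alpha'-\alpha=\frac{(1-c)t}{t-1}.
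\end{equation}
The space $a_1^ia_2^jU_{j-i}$ acts by $r^j$ times constant matrices, and by
zero unless $|i-j|\leqslant1$.

In both cases $\rho$ therefore extends to series with terms in $\cR'$, taking
values in matrices over $\F((r^{-1}))$.  So $\rho\phi(f)$ is conjugate to
$\diag(r^m,t^mr^m)$.  It is a matrix over $\F(r)$ with two distinct eigenvalues
in $\F(r)$.  The matrix $\rho\phi(\sh_0)$ commutes with it, and so has an
eigenvalue $\lambda\in\F(r)$.  Being integral over $\F[r]$, this eigenvalue
lies in $\F[r]$.

For \eqref{eq:matrix1} we get $(\lambda-r)(\lambda-tr)=c$.  Both factors must
be constant, yet their difference is $(t-1)r$.

For \eqref{eq:matrix2}, the polynomials $\lambda-r-\alpha$ and
$tr+\alpha'-\lambda$ have product $-tcr$.  So one is constant and the other is
a multiple of $r$.  Their sum is $(t-1)r+\alpha'-\alpha$, so their product is
$(t-1)(\alpha'-\alpha)r=(1-c)tr$.  This forces $t=0$, which is absurd.
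\end{proof}

\subsection{The graded centraliser theorem}

\begin{theorem}
\label{thm:graded}
Let $f\in\sH$ be homogeneous and non-scalar.  If $(\nu,c)=(1,0)$, assume that
$f\notin\F[y]$.  Then $\Cent_U(f)=\sH$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Lambda}, we may assume that $(\nu,c)\neq(2,0)$.  Let
$C$ be the centraliser of $\psi(f)$ in $\widehat\cR$.  We claim that
\begin{equation}
\label{eq:claim}
 \text{every non-zero element of $C$ has its leading term in
 $\Lambda[p^{\pm1}]$.}
\end{equation}
Write $f$ as a polynomial in the $\sh_n$.  Let $m\geqslant1$ be its total
degree and $Q$ its part of degree $m$.  The leading term of $\psi(f)$ is
$p^mf_0$, where $f_0=Q(1,\stG_1,\stG_2,\ldots)$ is a non-zero element of
$\Lambda$.

Suppose that $f_0\notin\F$.  Decompose the leading term of an element of $C$
into its components $a^eg$ with $g\in U_d$.  Since $f_0$ has weight $0$, each
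component commutes with $p^mf_0$.  If conjugation by $p$ multiplies $a^eg\neq0$
by $t^j$, this means that $f_0g=t^{-jm}gf_0$.  Proposition~\ref{prop:Lambda}
gives $g\in\Lambda$ and $j=0$.  Then $a^e$ commutes with $p$, so it is a
multiple of a power of $p$.  Thus \eqref{eq:claim} holds.

Suppose next that $f_0\in\F$, and rescale so that $f_0=1$.  By
Lemma~\ref{lem:normal}(ii), $C$ commutes with $p$, and hence with
$\eta=\psi(f)-p^m$.  By Lemma~\ref{lem:nondeg}, $\eta\neq0$.  Its leading term
is $p^if_1$, where $i<m$ and $f_1\in U$ commutes with $p$.  All terms of $\eta$
have length $m\nu$, so $f_1$ has length $(m-i)\nu>0$ and is non-scalar.  Since
$\eta$ commutes with $\psi(\sh_1)\in C$, the element $f_1$ commutes with
$\stG_1$.  Hence $f_1\in\Lambda$, by Proposition~\ref{prop:Lambda}.  A non-zero
element of $C$ has leading term $p^jg$, with $g\in U$ commuting with $p$, and
this term commutes with $p^if_1$.  So $[g,f_1]=0$, and
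Proposition~\ref{prop:Lambda} gives $g\in\Lambda$.  This completes the proof of
\eqref{eq:claim}.

Let $\mathcal K\subseteq C$ be the commutative algebra generated by $\psi(\sH)$
and $\psi(\sh_0)^{-1}$.  The leading terms of $\psi(\sh_0)^{\pm1}$ and
$\psi(\sh_n)\psi(\sh_0)^{-1}$ are $p^{\pm1}$ and $\stG_n$.  By
\eqref{eq:claim}, the order of any non-zero element of $C$ can be lowered by
subtracting an element of $\mathcal K$.  So every element of $C$ is a limit of
elements of $\mathcal K$, and commutes with $\psi(\sH)$.  As $\psi$ is
injective, $\Cent_U(f)\subseteq\Cent_U(\sH)$.  Now apply
Proposition~\ref{prop:whole}.
\end{proof}

\section{The centraliser of \texorpdfstring{$W_0$}{W0}}
\label{sec:W0}

Let $L,R$ denote left and right multiplication by $W_0$ on $\Oq$, and also by
$x$ on $U$.  Put $P_0=L-R$ and
\[
 P_j=L^2-(t^j+t^{-j})LR+R^2+(t^j-t^{-j})^2\qquad(j\geqslant1).
\]
Their top homogeneous parts are $\bar P_0=L-R$ and
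$\bar P_j=(L-t^jR)(L-t^{-j}R)$.  The next lemma is a form of the higher-order
$q$-Dolan--Grady relations \cite{BV,Ter18}.

\begin{lemma}
\label{lem:higher}
Every element of $\Oq$ is killed by $P_0P_1\cdots P_j$ for some $j$.
\end{lemma}

\begin{proof}
Embed $\F[W_0]$ in $\F(\lambda)$ by $W_0\mapsto\lambda+\lambda^{-1}$.  Since
$\Oq$ is a domain, it embeds in the left module
$V=\Oq\otimes_{\F[W_0]}\F(\lambda)$.  The scalars
$\theta_i=t^i\lambda+t^{-i}\lambda^{-1}$, for $i\in\Z$, are distinct.  If
$W_0v=\theta_iv$, then \eqref{eq:DG} gives
\[
 (W_0-\theta_{i-1})(W_0-\theta_i)(W_0-\theta_{i+1})W_1v=0 .
\]
So the sum of these eigenspaces is a submodule.  It contains $1\otimes1$, and
therefore equals $V$.  On $V$ we have $P_0=L-\theta_0$ and
$P_j=(L-\theta_j)(L-\theta_{-j})$.
\end{proof}

\begin{lemma}
\label{lem:power}
Let $f\in\Oq$ commute with $W_0$, and suppose that $\init(f)\in\F^\times x^m$
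with $m\geqslant1$.  Then $\Cent_{\Oq}(f)\subseteq\Cent_{\Oq}(W_0)$.
\end{lemma}

\begin{proof}
Let $g\neq0$ commute with $f$, and take $j$ minimal with $P_0\cdots P_jg=0$.
Suppose that $j\geqslant1$.  Then $h=P_0\cdots P_{j-1}g$ is non-zero, commutes
with $f$, and is killed by $P_j$.  So $\init(h)$ is killed by $L^m-R^m$ and by
$\bar P_j$.  These binary forms are coprime, so the ideal that they generate
contains a power of $L$.  This is impossible in the domain $U$.
\end{proof}

Let $\chi(b,j)$ be the coefficient of $z^ju^b$ in
\begin{equation}
\label{eq:character}
 \prod_{n\geqslant1}\frac1{(1-zu^n)(1-u^n)(1-z^{-1}u^n)},
\end{equation}
and put $m(b,j)=\chi(b,j)-\chi(b,j+1)$.  The next proof uses a well-known
construction; compare \cite[Chapter~38]{Lus93}.

\begin{lemma}
\label{lem:bimodule}
As an $\F[L,R]$-module, $U$ is a direct sum of cyclic modules
$\F[L,R]/(\bar P_0\cdots\bar P_j)$.  For $b,j\in\N$, there are $m(b,j)$ such
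summands with a homogeneous generator of length $2b-j$, and these are all the
summands.
\end{lemma}

\begin{proof}
Put $U'=U\cap\ker D_x$.  For $v\in U'$ we have
$D_x(x^nv)=\langle n\rangle x^{n-1}v$.  As $D_x$ is locally nilpotent, it
follows that $U=\bigoplus_{n\geqslant0}x^nU'$.  By \eqref{eq:hilbU}, the
Hilbert series of $U'$ is \eqref{eq:character}, where $z$ records the weight
and $u$ the number of $y$'s.  In particular, the subspace $U'[b]$ of elements
with $b$ letters $y$ is finite-dimensional.

Let $D'$ be deletion of a final $x$.  It commutes with $D_x$, and reversal of
\eqref{eq:Leibniz} gives $D'(fg)=fD'(g)+t^{d(g)}D'(f)g$.  For $v$ of weight
$d$, put $Ev=t^{-d}vx-xv$ and $Kv=t^dv$.  The two product rules show that $E$
and $D'$ preserve $U'[b]$ and that
\[
 KEK^{-1}=q^2E,\qquad KD'K^{-1}=q^{-2}D',\qquad ED'-D'E=K-K^{-1}.
\]
Thus $U'[b]$ is a $U_q(\mathfrak{sl}_2)$-module that is a sum of weight spaces.
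It is semisimple by \cite[Theorem~2.9]{Jan}.  Its character shows that the
simple module of dimension $2j+1$ occurs $m(b,j)$ times, and that no others
occur.

Let $v$ be a lowest weight vector of such a summand.  It has weight $-j$ and
length $2b-j$.  Up to a non-zero scalar,
$E^iv=\prod_{n=0}^{i-1}(R-t^{n-j}L)\,v$.  The vectors $E^iv$ with
$0\leqslant i\leqslant2j$ are a basis of the summand, and $E^{2j+1}v=0$ means
that $\bar P_0\cdots\bar P_jv=0$.  The polynomials
$\prod_{n=0}^{i-1}(R-t^{n-j}L)$ with $0\leqslant i\leqslant2j$ are an
$\F[L]$-basis of $\F[L,R]/(\bar P_0\cdots\bar P_j)$.  The result now follows
from $U=\bigoplus_nL^nU'$.
\end{proof}

\begin{proposition}
\label{prop:W0}
One has $\gr\Cent_{\Oq}(W_0)=\Cent_U(x)$.  The algebra $\Cent_{\Oq}(W_0)$ is a
free $\F[W_0]$-module, and its Hilbert series is \eqref{eq:hilbW0}.
\end{proposition}

\begin{proof}
Let $0\neq v\in\Cent_U(x)$ be homogeneous.  Choose $g\in\Oq$ with $\init(g)=v$
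such that $h=P_0g$ is zero or has least possible degree.  Suppose that
$h\neq0$.  Since $\bar P_0v=0$, we have $\deg h\leqslant\deg g$.  By
Lemma~\ref{lem:higher}, $\init(h)$ is killed by some $\bar P_1\cdots\bar P_n$.
The prime $\bar P_0$ does not divide this product.  By
Lemma~\ref{lem:bimodule}, $\init(h)=\bar P_0w$ for some $w$ of length
$\deg h-1<\deg g$.  Subtracting a lift of $w$ from $g$ preserves $\init(g)$ and
lowers the degree of $h$, a contradiction.  So $h=0$.  The opposite inclusion
is clear.

The kernel of $\bar P_0$ on $\F[L,R]/(\bar P_0\cdots\bar P_j)$ is free over
$\F[L]$ on $\bar P_1\cdots\bar P_j$.  Hence $\Cent_U(x)$ has an $\F[x]$-basis
with $m(b,j)$ elements of length $2b+j$ for each $b,j\in\N$.  Lifts of these
elements form an $\F[W_0]$-basis of $\Cent_{\Oq}(W_0)$, by
Lemma~\ref{lem:lifting}(i).  The Hilbert series is therefore
$(1-s)^{-1}\sum_{b,j}m(b,j)s^{2b+j}$.

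Garvan's formula for the crank generating function \cite[Section~7]{Garvan}
states that, for $j\geqslant0$,
\[
 \sum_b\chi(b,j)u^b=\prod_{n\geqslant1}(1-u^n)^{-3}
 \sum_{n\geqslant1}(-1)^{n-1}u^{n(n-1)/2+nj}(1-u^n).
\]
Passing from $\chi$ to $m$ multiplies the $n$th summand by $1-u^n$.  Put
$u=s^2$, multiply by $s^j$ and sum over $j$ to obtain \eqref{eq:hilbW0}.
\end{proof}

\section{Centralisers in the \texorpdfstring{$q$}{q}-Onsager algebra}
\label{sec:lift}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Up to $\sigma$, the initial forms of the $H_n$ are non-zero multiples of the
$\sh_n$ in \eqref{eq:types}.  These are algebraically independent by
Proposition~\ref{prop:whole}.  Hence $\cH_\kappa$ is a polynomial algebra and
$\gr\cH_\kappa=\sH$.  If $(\nu,c)\neq(1,0)$, Theorem~\ref{thm:graded} applies
to $\init(f)$ for every non-scalar $f\in\cH_\kappa$, and
Lemma~\ref{lem:lifting}(ii) finishes the proof.

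If $(\nu,c)=(1,0)$, then $\cH_\kappa$ is $\F[W^-]$ or $\F[W^+]$.  By symmetry,
take $\cH_\kappa=\F[W^-]$ and $f\notin\F[W_0]$.  If $\init(f)\notin\F[x]$, we
conclude as before, using the image of Theorem~\ref{thm:graded} under $\sigma$.
Otherwise $\Cent_{\Oq}(f)\subseteq\Cent_{\Oq}(W_0)$, by Lemma~\ref{lem:power}.
Choose $f'\in f+\F[W_0]$ of least degree.  Then $\init(f')\notin\F[x]$, and so
\[
 \cH_\kappa\subseteq\Cent_{\Oq}(f)\subseteq\Cent_{\Oq}(f')=\cH_\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W0}]
The first assertion follows from Lemma~\ref{lem:power}.  Freeness and
\eqref{eq:hilbW0} are in Proposition~\ref{prop:W0}.  The subalgebra $\F[W^-]$
has Hilbert series $(1+s^3+s^5+\cdots)/(1-s)$, so it is strictly smaller than
$\Cent_{\Oq}(W_0)$.  A central element of $\Cent_{\Oq}(W_0)$ commutes with
$W_{-1}$, and so lies in $\F[W^-]$ by Theorem~\ref{thm:main}.  Its centraliser
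is larger than $\F[W^-]$, so the same theorem places it in $\F[W_0]$.
\end{proof}

\begin{corollary}
\label{cor:disjoint}
Every $\cH_\kappa$ is maximal commutative.  If $\kappa$ and $\kappa'$ are not
proportional, then $\cH_\kappa\cap\cH_{\kappa'}=\F$.
\end{corollary}

\begin{proof}
For the first statement, take $f=H_1$ in Theorem~\ref{thm:main}.  A non-scalar
$f$ in the intersection cannot be exceptional for both parameters, since
$\F[W_0]\cap\F[W_1]=\F$.  So we may assume that $\Cent_{\Oq}(f)=\cH_\kappa$.
Then $\cH_{\kappa'}\subseteq\cH_\kappa$, and equality holds by maximality.  The
non-scalar elements of least degree in $\cH_\kappa$ are those of
$\F^\times H_0+\F$.  As $1,W_0,W_1,G_1,\tG_1$ are linearly independent,
$\kappa$ and $\kappa'$ are proportional.
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:W0} cover every alternating generator and
every root vector.  Indeed, the imaginary root vectors lie in $\F[\tG]$, and
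the real ones are images of $W_0$ under automorphisms
\cite[Lemmas~11.1 and~11.2]{Zhu}.  They do not cover arbitrary elements of
$\Oq$.  We do not know whether every non-scalar element with non-commutative
centraliser is a polynomial in an automorphic image of $W_0$.
\end{remark}

\section{Alternating PBW bases in arbitrary order}
\label{sec:anyorder}

Define the \textbf{spread} of a formal product of alternating words to be the
sum of the squares of the lengths of its factors.  For two factors of fixed
total length, shortening the shorter factor increases the spread.  We allow
the factor $1$, of length $0$.

\begin{lemma}
\label{lem:crossing}
Let $w,w'$ be alternating words.  For some $\gamma\in\F^\times$, the element
$ww'-\gamma w'w$ is a linear combination of products of two alternating words
of the same total length and larger spread.  This follows from commutativity
within the four families and the symmetry of
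\eqref{eq:S1}--\eqref{eq:S4} alone.
\end{lemma}

\begin{proof}
Words in the same family commute.  For $\sW_{-i}$ and $\sG_j$, use
\eqref{eq:S1} and \eqref{eq:S2}, which give
\[
 [\sW_{-i},\sG_j]=[\sW_{-(j-1)},\sG_{i+1}]\quad(1\leqslant j\leqslant i),
 \qquad
 [\sW_{-i},\sG_j]_q=[\sW_{-j},\sG_i]_q\quad(j>i).
\]
In both cases the shorter length drops by one.  The other three pairings of an
odd with an even word are treated in the same way.

By \eqref{eq:S1}, the commutators $[\sG_i,\stG_j]$ and $[\sW_{-i},\sW_{j+1}]$
are symmetric in $i,j$.  We may therefore assume that $i\geqslant j$.  Then
\eqref{eq:S3} and \eqref{eq:S4} give
\begin{align*}
 [\sG_i,\stG_j]&=[\sG_{j-1},\stG_{i+1}]
   +q[\sW_{-(j-1)},\sW_{i+1}]_q-q[\sW_{-i},\sW_j]_q\qquad(j\geqslant1),\\
 q[\sW_{-i},\sW_{j+1}]&=[\sG_j,\stG_{i+1}]_q-[\sG_{i+1},\stG_j]_q
   +q[\sW_{-(j-1)},\sW_{i+2}],
\end{align*}
where the last term is omitted if $j=0$.  In every product on the right, the
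shorter factor is shorter than both factors on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyorder}]
(ii) Fix a total length; the spread is then bounded.  By
Lemma~\ref{lem:crossing}, the factors of a product can be permuted at will, up
to a non-zero scalar and terms of larger spread.  In the coefficient of $u^n$
in \eqref{eq:qdet}, for $n\geqslant1$, exactly one term has two factors of
length $n$.  It is a non-zero multiple of the product of the two alternating
words of that length.  So a product that is not aperiodic is a combination of
products of larger spread.  By downward induction on the spread, the aperiodic
ordered monomials span $U$.  Their generating function is
\[
 \prod_{n\geqslant1}\frac{1+s^n}{1-s^n}
 =\prod_{n\geqslant1}\frac1{(1-s^{2n-1})^2(1-s^{2n})},
\]
which is the Hilbert series of $U$ by \eqref{eq:hilbU}.  Hence they form a
basis.  Theorem~\ref{thm:initial} and Lemma~\ref{lem:lifting}(i) lift it to
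$\Oq$.  Giving the $z_i$ scalar values in \eqref{eq:convolution} produces
elements with the same initial forms, so the same proof applies to every fibre.

(i) Filter $\Aq=\Oq\otimes\F[z_1,z_2,\ldots]$ by giving $z_n$ degree $2n$, so
that $\gr\Aq=U[z_1,z_2,\ldots]$.  Put $z(u)=\sum_{n\geqslant0}\xi^{-n}z_nu^n$.
By Theorem~\ref{thm:initial}, the initial forms of the elements
\eqref{eq:convolution} are non-zero multiples of the non-scalar coefficients of
\[
 z(u)\sW^-(u),\qquad z(u)\sW^+(u),\qquad z(u)\sG(u),\qquad z(u)\stG(u).
\]
Substituting these series multiplies each of \eqref{eq:S1}--\eqref{eq:S4} by
the central symmetric series $z(u)z(v)$.  Thus Lemma~\ref{lem:crossing} holds
for their coefficients, and the ordered monomials span the algebra that these
coefficients generate.

That algebra contains $x$ and $y$.  By \eqref{eq:qdet}, it also contains the
coefficients of $z(u)z(tu)$.  The $n$th of these is $(1+t^n)\xi^{-n}z_n$ plus a
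polynomial in $z_1,\ldots,z_{n-1}$, and $1+t^n\neq0$.  So the algebra is all of
$\gr\Aq$.  Finally, the generating function $\prod_{n\geqslant1}(1-s^n)^{-2}$
of the ordered monomials is the Hilbert series of $\gr\Aq$.  They therefore
form a basis, which lifts by Lemma~\ref{lem:lifting}(i).
\end{proof}

\section{PBW bases containing a hierarchy}
\label{sec:middle}

We need three further facts.
\begin{itemize}
\item The block order $\sW^-<\stG<\sW^+$ gives a PBW basis of $U$
\cite[Theorem~10.1]{Ter19}.
\item The initial forms of the Baseilhac--Kolb root vectors are non-zero
multiples of Damiani's root vectors \cite{Dam}, and these give a PBW basis of
$U$ in every order \cite[Proposition~5.1 and Theorem~4.2]{Zhu}.
\item The straightening of two Damiani vectors from the same real family stays
within that family \cite[Section~4]{Zhu}.  So the ordered monomials in one real
family, for any order, span the subalgebra that it generates.
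\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Consider first $X^-<H<X^+$.  Let $\sX^\pm$ be the set of initial forms of
$X^\pm$.  The elements of $\sX^-$ have weight $1$, and those of $\sX^+$ have
weight $-1$.  In this proof, $\sH=\gr\cH_\kappa$ is generated by the elements
$k\sG_n+\tilde k\stG_n$ with $n\geqslant1$.  Put
\[
 J=\sum_{d>0}(U_dU+UU_{-d}).
\]
In the PBW bases just quoted, with $\sX^-$ placed first, every monomial of
positive weight begins with an element of $\sX^-$.  With $\sX^+$ placed last,
every monomial of negative weight ends with an element of $\sX^+$.  Hence
$J=\sX^-U+U\sX^+$ for each choice of $X^\pm$.

Taking $X^\pm=W^\pm$ shows that $J$ is spanned by the alternating PBW monomials
containing a word of odd length.  So $U=\Lambda\oplus J$.  Since $J\cap U_0$ is
an ideal of $U_0$, the projection $\pi:U_0\to\Lambda$ is a homomorphism.  By
\eqref{eq:qdet}, $\pi(\sG(u))=\stG(tu)^{-1}$.  Therefore
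\[
 \pi(k\sG_n+\tilde k\stG_n)\in
 (\tilde k-t^nk)\stG_n+\F[\stG_1,\ldots,\stG_{n-1}].
\]
It follows that $U=\sH+J$ if and only if $\tilde k\neq t^nk$ for all
$n\geqslant1$.

Suppose that this condition holds.  Then $U=\sH+\sX^-U+U\sX^+$.  Induction on
the length gives $U=\langle\sX^-\rangle\,\sH\,\langle\sX^+\rangle$, where the
brackets denote generated subalgebras.  So the initial forms of the ordered
monomials span $U$.  By \eqref{eq:hilbU}, their number in each length is the
dimension of that component.  They form a basis, and
Lemma~\ref{lem:lifting}(i) applies.

Suppose that the condition fails.  These initial forms lie in $\sH+J\neq U$.
Let $n$ be the least length in which they do not span.  By the same count, they
are dependent in length $n$.  Hence a non-trivial combination of ordered
monomials of degree $n$ has degree less than $n$ or is zero.  By minimality of
$n$, it is a combination of ordered monomials of smaller degree.  So the
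ordered monomials in $\Oq$ are linearly dependent.

For $X^+<H<X^-$, repeat the argument with the signs of the weights reversed,
using the images under $\sigma$ of \eqref{eq:qdet} and of the alternating PBW
basis.  This exchanges $\sG$ with $\stG$, and hence $k$ with $\tilde k$.
\end{proof}

\end{document}
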